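\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\db}{\bar\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ns}[1]{\lVert #1\rVert_{\mathbb S}}
\newcommand{\np}[1]{\lVert #1\rVert_{\phi,\psi}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Sharp perturbation bounds for linearizations]{Sharp perturbation bounds for linearizations of matrix polynomials in various bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robol, Vandebril and Van Dooren showed that a pencil built from the dual minimal bases of two polynomial families is a strong linearization of an explicit matrix polynomial. We prove that every pencil in an explicit ball around theirs is a strong linearization of a nearby polynomial, with the same shifts of the minimal indices. The bases are arbitrary and the perturbation needs no structure.

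One number $\rho$ governs both the radius and the backward error. For scalar polynomials the optimal radius is exactly $\rho$. For matrix polynomials the radius is $\rho/\sqrt{k+1}$, where $k$ is the larger degree of the two bases, and the divisor is best possible. The backward error bound is optimal up to an absolute constant as a function of its parameters.

For block Kronecker pencils of grade $d$ we improve the known radius from order $d^{-5/2}$ to the optimal order $d^{-2}$. We also treat all strong block minimal bases pencils, and show that symmetric, even, odd and palindromic structures are preserved.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial eigenvalue problems are usually solved through a linearization, preferably one built in the basis in which the data are given. Robol, Vandebril and Van Dooren \cite[Theorem 15]{rvv} gave a construction for arbitrary bases. If $L_\phi,L_\psi$ are dual minimal bases of two polynomial families $\pi_\phi,\pi_\psi$, and $M$ is any pencil, then
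\begin{equation}\label{eq:L}
\cL_M=\begin{bmatrix}M&L_\phi^T\otimes I_m\\ L_\psi\otimes I_n&0\end{bmatrix}
\end{equation}
is a strong linearization of
\begin{equation}\label{eq:P}
P=(\pi_\phi\otimes I_m)^TM(\pi_\psi\otimes I_n).
\end{equation}
Dopico, Lawrence, P\'erez and Van Dooren \cite{dlpv} proved this for the larger class of strong block minimal bases pencils and determined their minimal indices.

These theorems need the exact shape \eqref{eq:L}. A backward stable eigensolver returns the eigenstructure of a pencil $\cL_M+\Delta$ in which that shape is lost. The closest earlier work on this question is again \cite{dlpv}, which treats the monomial basis, that is, block Kronecker pencils. For $P$ of grade $d$, it allows $\norm\Delta_F$ up to order $d^{-5/2}/(1+\norm M_F)$, and it bounds the change in $P$ by $O(d^{5/2})(1+\norm M_F)^2\norm\Delta_F$. A structured version is in \cite{dpv}.

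The extension to other bases is proposed in \cite{dlpv} and in \cite{vdd}. The latter paper bounds perturbations of general minimal bases through Sylvester matrices and handles pencils with a single dual basis. First-order analyses for some non-monomial bases appear in \cite{lvv,nn,nrv}, and individual eigenpairs of scaled companion pencils are studied in \cite{perez}. We know of no finite-perturbation theorem for \eqref{eq:L} in general bases, nor of optimal radii in any basis.

In Section~\ref{sec:main} we prove such a theorem. It states that $\cL_M+\Delta$ is strictly equivalent to some $\cL_{\tilde M}$ whenever $\Delta$ lies in an explicit ball, and it bounds $\tilde M-M$. The case $\Delta=0$ is the strong linearization theorem of \cite{rvv}.

The proof does not try to restore the zero block. It borders the pencil as in a Grushin problem \cite{sz}, and makes the resulting Schur complement polynomial by solving a $\db$ equation on the Riemann sphere. Scalar $\db$ equations of this kind occur in \cite{hager}, and the link between minimal indices and vector bundles goes back to \cite{mh}. We also use H\"ormander's correction method \cite{hormander} and a vector version of Spijker's lemma \cite{spijker}, proved by averaging in the spirit of \cite{wt}.

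In Section~\ref{sec:bases} we extend the theorem to all strong block minimal bases pencils and evaluate it for the monomial, Chebyshev, Lagrange and Bernstein bases. In Section~\ref{sec:sharp} we show that the radius and the error bounds are optimal. Section~\ref{sec:structure} deals with spectral symmetries, and Section~\ref{sec:conclusions} lists what remains open.

\section{A general perturbation theorem}\label{sec:main}

\subsection{Notation}

We work over $\C$. The symbol $\norm\cdot$ denotes the Euclidean or spectral norm, and $A^+$ is the Moore--Penrose inverse. A matrix polynomial $A(\x)$ of grade $j$ (degree at most $j$) is identified with $A(z)=z_0^jA(z_1/z_0)$, where $z=(z_0,z_1)\in\C^2$. Let $\Sp$ be the unit sphere of $\C^2$. For a pencil $A=A_0+\x A_1$ we put $\ns A=\max_{z\in\Sp}\norm{A(z)}$, so that
\[
\max_i\norm{A_i}\le\ns A\le\norm A_F:=(\norm{A_0}_F^2+\norm{A_1}_F^2)^{1/2}.
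\]

The pencils $L_\psi$ and $L_\phi$ have sizes $\epsilon\times(\epsilon+1)$ and $\eta\times(\eta+1)$, with $\epsilon\ge1$ and $\eta\ge0$. They have full row rank at every $z\ne0$, which is the hypothesis for strongness in \cite{rvv}. The polynomial vectors $\pi_\psi,\pi_\phi$ span their kernels and have no common factor in their entries. They are therefore constant multiples of the vectors of signed maximal minors, have grades $\epsilon$ and $\eta$, and do not vanish for $z\neq0$. We put
\[
d=\epsilon+\eta+1,\qquad r=n\epsilon+m\eta .
\]
A pencil of size $(r+m)\times(r+n)$ is a \emph{strong linearization} of an $m\times n$ polynomial $Q$ of grade $d$ if it is unimodularly equivalent to $I_r\oplus Q$ both for $z=(1,\x)$ and for $z=(\x,1)$.

\begin{definition}
For $z\in\Sp$ and $\star\in\{\phi,\psi\}$ let $\sigma_\star(z)$ be the smallest singular value of $L_\star(z)$, and let $\tau_\star=\min_\Sp\sigma_\star$. Given $\mu\ge0$, put
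\[
\rho(z)=\sigma_{\min}\begin{bmatrix}\mu&\sigma_\phi(z)\\ \sigma_\psi(z)&0\end{bmatrix},
\qquad \rho=\min_{z\in\Sp}\rho(z).
\]
For a polynomial $Q$ of grade $d$, put
\[
\np Q=\max_{z\in\Sp}\frac{\norm{Q(z)}}{\norm{\pi_\phi(z)}\norm{\pi_\psi(z)}} .
\]
When $\eta=0$ we omit the terms involving $L_\phi$, and set $\sigma_\phi=\infty$ and $\rho(z)=\sigma_\psi(z)$.
\end{definition}

The number $\tau_\star$ is a projective form of the distance to uncontrollability \cite{eising}. Throughout, $\mu$ is an upper bound for $\ns M$, and hence for $\np P$.

Let $\rho_+(z)$ be the larger singular value of the matrix above. Then $\rho(z)\rho_+(z)=\sigma_\phi\sigma_\psi$ and $\mu\le\rho_+\le\mu+\max(\sigma_\phi,\sigma_\psi)$. With $\tau=\min(\tau_\phi,\tau_\psi)$ we obtain
\begin{equation}\label{eq:rhotau}
\tau^2/(\mu+\tau)\le\rho\le\tau .
\end{equation}
We also need the function $\omega(z)>0$ defined by
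\[
\omega^2=\Big(1+\frac{\mu^2}{\sigma_\phi^2}\Big)\Big(1+\frac{\mu^2}{\sigma_\psi^2}\Big)=1+\frac{\mu^2}{\rho(z)^2}+\frac{\mu^2}{\rho_+(z)^2}.
\]
It satisfies
\begin{equation}\label{eq:omega}
\sqrt{1+\mu^2/\rho(z)^2}\le\omega(z)\le1+\mu/\rho(z).
\end{equation}

\subsection{Working on the Riemann sphere}

A smooth matrix function $f$ on $\C^2\setminus\{0\}$ has \emph{degree} $j$ if $f(cz)=c^jf(z)$ for all complex $c\ne0$. A \emph{chart} is a map $\x\mapsto v+\x w$ with $v,w$ orthonormal. In a chart, $\partial$ and $\db$ are the derivatives in $\x$ and $\bar\x$, and $dA$ is area measure. By Liouville's theorem, a function of degree $j$ with $\db f=0$ in every chart is a polynomial of grade $j$, and is zero if $j<0$.

A \emph{form} is a smooth matrix $(0,1)$-form $a\,d\bar\x$ on the Riemann sphere, which we denote by its coefficient $a$. For a nowhere vanishing polynomial vector $p$ of grade $k$ we have
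\begin{equation}\label{eq:beta}
\db p^+=\frac{(\partial p)^H(I-pp^+)}{\norm p^2},\qquad
\beta_p:=\frac{\norm{(I-pp^+)\partial p}}{\norm p}=\norm p\,\norm{\db p^+}.
\end{equation}
The length element $\beta_p|d\x|$ does not depend on the chart, and so neither does an inequality $\norm a\le\kappa\beta_p$.

\begin{lemma}\label{lem:sphere}
Let $p$ be as above.
\begin{enumerate}[(i)]
\item If $y$ is a nowhere vanishing vector function of degree $j$ and $Q=I-yy^+$, then
\[
\frac1\pi\int_\C\frac{\norm{Q\partial y}^2-\norm{Q\db y}^2}{\norm y^2}\,dA=j .
\]
In particular $\int\beta_p^2\,dA=\pi k$.
\item The integral of $\beta_p$ along any line through the origin of a chart is at most $\pi k$.
\item Every form $a$ equals $\db u$ for a unique function $u=\mathcal Ca$ of degree $0$ and mean value $0$. If $\norm a\le\kappa\beta_p$, then $\norm u\le\pi k\kappa$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
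(i) The exterior derivative of $y^Hdy/\norm y^2$ is $dy^H\wedge Q\,dy/\norm y^2$, which is $2i\,dA$ times the integrand. The integral of $y^Hdy/\norm y^2$ over a large circle tends to $2\pi ij$. The claim follows from Stokes' theorem.

(ii) After a rotation the line is the real axis. Let $f=\xi^Tp$, where $\xi$ is a standard complex Gaussian vector. Since $\partial f/f$ is a sum of at most $k$ terms $1/(\x-\x_i)$, we have $\int_{\mathbb R}|\operatorname{Im}(\partial f/f)|\le\pi k$.

At a fixed point, split $\partial p$ along $p$ and its orthogonal complement. This shows that $\partial f/f$ is distributed as $c+\beta_p\xi_2/\xi_1$, with $c$ constant and $\xi_1,\xi_2$ independent standard complex Gaussians. The variable $\operatorname{Im}(\xi_2/\xi_1)$ is symmetric, and its mean modulus is $\frac2\pi\Gamma(\frac32)\Gamma(\frac12)=1$. Hence $\mathbb E|\operatorname{Im}(\partial f/f)|\ge\beta_p$. It remains to integrate over the line.

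(iii) The solvability of $\db u=a$ on the sphere is classical, and $u$ is unique up to a constant. The distribution $\db[\x^{-1}(1+|\x|^2)^{-1}]$ is $\pi$ times the Dirac mass at $0$, minus $(1+|\x|^2)^{-2}$. So the solution of mean value $0$ satisfies, in every chart,
\[
u(0)=-\frac1\pi\int_\C\frac{a(\x)}{\x(1+|\x|^2)}\,dA .
\]
Polar coordinates and (ii) give $\norm{u(0)}\le\pi k\kappa$. Every point is the origin of some chart.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $a$ be an $n\times n$ form with $\norm a\le\kappa\beta_p$. There is an everywhere invertible function $g$ of degree $0$ with $\db g=ag$ in each of the following cases:
\begin{enumerate}[(i)]
\item $n=1$;
\item $k\kappa^2<1$;
\item in some chart $\norm{a(\x)}\le w(|\x|)$, where $\int_0^\infty w<1/2$.
\end{enumerate}
If $\theta:=\pi k\kappa<1/2$, there is such a $g$ with $\norm{g-I}\le\theta/(1-\theta)$.
\end{lemma}

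\begin{proof}
In case (i) take $g=\exp(\mathcal Ca)$.

In general, $\db-a$ defines a holomorphic structure on the trivial smooth bundle of rank $n$ \cite[\S5]{ab}. By the Birkhoff--Grothendieck theorem \cite{groth}, this bundle is a direct sum of holomorphic line bundles, whose degrees add up to $0$. If they are all $0$, a holomorphic frame is the required $g$. Otherwise one summand has degree $j\ge1$. It yields a nowhere vanishing vector function $y$ of degree $-j$ with $\db y=ay$. We show that no such $y$ exists.

In case (ii), Lemma~\ref{lem:sphere}(i) would give $j\le\frac1\pi\int\norm a^2dA\le k\kappa^2<1$.

In case (iii), since $y(\x)=O(1/|\x|)$, the Cauchy--Pompeiu formula gives
\[
y(\zeta)=\frac1\pi\int_0^\infty\!\!\int_0^{2\pi}\frac{(ay)(se^{i\vartheta})\,s}{\zeta-se^{i\vartheta}}\,d\vartheta\,ds .
\]
Expand the kernel in a geometric series. For $|\zeta|\ne s$, the inner integral divided by $\pi$ shifts Fourier modes by one and multiplies them by numbers of modulus at most $2$. Let $Y$ be the supremum of the $L^2$ means of $y$ on circles centred at $0$. Then $Y\le2Y\int w$, which is impossible because $0<Y<\infty$.

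For the last claim put $g_0=I$ and $g_{j+1}=\mathcal C(ag_j)$. Lemma~\ref{lem:sphere}(iii) gives $\norm{g_j}\le\theta^j$. The sum $g=\sum_jg_j$ solves $\db g=ag$ weakly, so it is smooth by ellipticity. It is invertible because $\norm{g-I}\le\theta/(1-\theta)<1$.
\end{proof}

We write $\beta_\star$ for $\beta_{\pi_\star}$. The next lemma converts bounds on values into bounds on coefficients in the product family.

\begin{lemma}\label{lem:division}
Every $m\times n$ polynomial $Q$ of grade $d$ equals $(\pi_\phi\otimes I_m)^TN(\pi_\psi\otimes I_n)$ for some pencil $N$ with
\[
\ns N\le\Lambda\np Q,\qquad
\Lambda:=1+\pi\epsilon\,\frac{\ns{L_\psi}}{\tau_\psi}+\pi\eta\,\frac{\ns{L_\phi}}{\tau_\phi}.
\]
\end{lemma}

\begin{proof}
Put $u=\pi_\psi\otimes I_n$, $v=\pi_\phi^T\otimes I_m$, $K_1=L_\psi\otimes I_n$ and $K_2=L_\phi^T\otimes I_m$. The function $F=v^+Qu^+$ has degree $1$. It satisfies $vFu=Q$, and $\norm F\le\np Q$ on $\Sp$.

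Since $K_1^+K_1=I-uu^+$ and $K_2K_2^+=I-v^+v$, formula \eqref{eq:beta} gives $\db F=f_1K_1+K_2f_2$ with the forms
\[
f_1=v^+Q(\db u^+)K_1^+,\qquad f_2=K_2^+(\db v^+)Qu^+ .
\]
They satisfy $\norm{f_1}\le\beta_\psi\np Q/\tau_\psi$ and $\norm{f_2}\le\beta_\phi\np Q/\tau_\phi$. The function $N=F-(\mathcal Cf_1)K_1-K_2(\mathcal Cf_2)$ has degree $1$ and $\db N=0$, so it is a pencil. Moreover $vNu=Q$, and Lemma~\ref{lem:sphere}(iii) gives the bound.
\end{proof}

\subsection{Linearizing with a perturbed pencil}

Let $\Delta$ be any pencil of the size of $\cL_M$, and put
\[
\tL=\cL_M+\Delta,\qquad\delta=\ns\Delta,\qquad t=\delta/\rho,
\]
\[
U=\begin{bmatrix}\pi_\psi\otimes I_n\\0\end{bmatrix},\qquad V=\begin{bmatrix}\pi_\phi^T\otimes I_m&0\end{bmatrix}.
\]
We border $\tL$ and, when the result is invertible, write
\[
\mathcal B=\begin{bmatrix}\tL&V^+\\U^+&0\end{bmatrix},\qquad
\mathcal B^{-1}=\begin{bmatrix}H&R\\T&-S\end{bmatrix}.
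\]
The blocks $H,R,T,S$ have degrees $-1,\epsilon,\eta,d$, and they satisfy
\begin{equation}\label{eq:grushin}
\begin{gathered}
\tL R=V^+S,\qquad U^+R=I,\qquad T\tL=SU^+,\\
TV^+=I,\qquad H\tL+RU^+=I .
\end{gathered}
\end{equation}
Define the forms $a=(\db U^+)R$ and $b=T\db V^+$.

\begin{lemma}\label{lem:border}
Let $t<1$ and $\kappa=t/\sqrt{1-t^2}$. Then $\mathcal B(z)$ is invertible for all $z\ne0$, and
\[
\norm a\le\kappa\beta_\psi,\qquad \norm b\le\kappa\beta_\phi,\qquad
\max_{\Sp}\frac{\norm{S-P}}{\norm{\pi_\phi}\norm{\pi_\psi}}\le\frac{(\rho+\mu)t}{1-t}.
\]
\end{lemma}

\begin{proof}
Fix $z\in\Sp$ and let $\Pi=I-V^+V$. Partition a vector $x=(x_1,x_2)$ like the columns of \eqref{eq:L}. Let $x_1^\perp$ be the component of $x_1$ orthogonal to the range of $\pi_\psi\otimes I_n$. The projector $\Pi$ fixes the second block column of $\cL_M$, so
\begin{equation}\label{eq:lower}
\norm{\Pi\cL_Mx}^2\ge(\sigma_\phi\norm{x_2}-\mu\norm{x_1})_+^2+\sigma_\psi^2\norm{x_1^\perp}^2 .
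\end{equation}
For all $\xi,\zeta\ge0$ we have $(\sigma_\phi\zeta-\mu\xi)_+^2+\sigma_\psi^2\xi^2\ge\rho^2(\xi^2+\zeta^2)$. If $\sigma_\phi\zeta\ge\mu\xi$, this is the definition of $\rho$ applied to $(\xi,-\zeta)$. Otherwise we may increase $\zeta$ to $\mu\xi/\sigma_\phi$ without changing the left side. It follows that
\begin{equation}\label{eq:key}
\norm{\Pi\cL_Mx}\ge\rho\gamma\norm x,\qquad\gamma:=\norm{x_1^\perp}/\norm{x_1},
\end{equation}
where $\gamma=1$ if $x_1=0$.

If $U^+x=0$ then $\gamma=1$. Thus $\Pi\tL$ is injective on $\ker U^+$, and $\mathcal B$ is invertible. Using the subscript $0$ for the blocks obtained when $\Delta=0$, we also get $\norm{H_0}\le1/\rho$.

Now let $x=Ry$ with $y\ne0$. By \eqref{eq:grushin}, $x_1=\pi_\psi\otimes y+x_1^\perp$ and $\Pi\tL x=0$. Then \eqref{eq:key} gives $\gamma\le t$, that is, $\norm{x_1^\perp}\le\kappa\norm{\pi_\psi}\norm y$. This inequality is unaffected by rescaling $z$. By \eqref{eq:beta} we have $ay=(\db\pi_\psi^+\otimes I_n)x_1^\perp$, so $\norm a\le\kappa\beta_\psi$. The bound on $b$ follows by transposition.

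For $\Delta=0$ the same argument gives $x_1=\pi_\psi\otimes y$, and so $S_0=V\cL_MR_0=P$. By \eqref{eq:lower} and its transposed version,
\[
\norm{R_0}\le\norm{\pi_\psi}\sqrt{1+\mu^2/\sigma_\phi^2},\qquad
\norm{T_0}\le\norm{\pi_\phi}\sqrt{1+\mu^2/\sigma_\psi^2}.
\]
The resolvent identity gives $R=R_0-H_0\Delta R$ and $S=P+T_0\Delta R$. Hence
\begin{equation}\label{eq:R}
\norm R\le\norm{R_0}/(1-t),
\end{equation}
and $\norm{S-P}\le\norm{\pi_\phi}\norm{\pi_\psi}\,\omega\delta/(1-t)$. We conclude by \eqref{eq:omega}.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $t<1$, and let $g,h$ be everywhere invertible functions of degree $0$ with $\db g=ag$ and $\db h=hb$. Then $\tilde P=hSg$ is a polynomial of grade $d$, and $\tL$ is a strong linearization of it. The right and left minimal indices of $\tL$ are those of $\tilde P$ increased by $\epsilon$ and $\eta$, respectively.
\end{lemma}

\begin{proof}
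Since $\db\tL=0$, the last block column of $\db\mathcal B^{-1}=-\mathcal B^{-1}(\db\mathcal B)\mathcal B^{-1}$ reads
\begin{equation}\label{eq:dbar}
\db R=H(\db V^+)S-Ra,\qquad \db S=-bS-Sa .
\end{equation}
The second identity gives $\db\tilde P=0$, so $\tilde P$ is a polynomial of grade $d$.

Near any point, let the columns of $X$ be a continuous basis of $\ker U^+$. By \eqref{eq:grushin},
\[
\tL\begin{bmatrix}X&Rg\end{bmatrix}=\begin{bmatrix}\tL X&V^+h^{-1}\end{bmatrix}(I_r\oplus\tilde P).
\]
The first bracket is invertible because $U^+R=I$, and the second because $\mathcal B$ is invertible. By the Cauchy--Binet formula, the largest moduli of the $j\times j$ minors of $\tL$ and of $I_r\oplus\tilde P$ are locally within constant factors of each other. Their determinantal divisors therefore vanish to the same order at every point. So the two matrices have the same Smith form, both for $z=(1,\x)$ and for $z=(\x,1)$.

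By \eqref{eq:grushin}, the map $y\mapsto Rgy$ is a bijection from the smooth null vectors of $\tilde P$ of degree $j$ to those of $\tL$ of degree $j+\epsilon$. For such $y$ we have $Sgy=0$, and \eqref{eq:dbar} gives $\db(Rgy)=Rg\,\db y$. Since $Rg$ is injective, the bijection restricts to polynomial null vectors.

If a matrix polynomial has right minimal indices $\epsilon_i$, its null vectors of grade $j$ form a space of dimension $\sum_i(j-\epsilon_i+1)_+$. Comparing these dimensions for all integers $j$ proves the shift by $\epsilon$. The left indices are handled by transposition.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\ns M\le\mu$, and let $\Delta$ be a pencil such that $\delta=\ns\Delta$ satisfies
\[
\delta<\frac{\rho}{\sqrt{1+\max(\epsilon,\eta)}},\qquad\text{or}\qquad \delta<\rho\ \text{ and }\ m=n=1 .
\]
Then there is a pencil $\tilde M$ such that the following hold for $\tilde P=(\pi_\phi\otimes I_m)^T\tilde M(\pi_\psi\otimes I_n)$.
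\begin{enumerate}[(i)]
\item The pencil $\cL_M+\Delta$ is strictly equivalent to $\cL_{\tilde M}$ and is a strong linearization of $\tilde P$. Its right and left minimal indices are those of $\tilde P$ increased by $\epsilon$ and $\eta$.
\item $\displaystyle\np{\tilde P-P}\le2\Big(1+\frac{\mu+4d\np P}{\rho}\Big)\delta$.
\item $\ns{\tilde M-M}\le\Lambda\np{\tilde P-P}$, with $\Lambda$ as in Lemma~\ref{lem:division}.
\end{enumerate}
\end{theorem}

\begin{proof}
The first hypothesis says that $\max(\epsilon,\eta)\kappa^2<1$. Under either hypothesis, Lemma~\ref{lem:border} allows us to apply Lemma~\ref{lem:gauge} to $a$ and to $b^T$. This provides $g$ and $h$, and Lemma~\ref{lem:structure} applies to $\tilde P=hSg$.

To obtain (ii), suppose first that $t\le1/(8d)$, so that $t\le1/16$. Put $\theta_\psi=\pi\epsilon\kappa$ and $\theta_\phi=\pi\eta\kappa$. Their sum $\theta$ satisfies $\theta\le3.15\,dt<2/5$. Choose $g$ and $h$ as in the last part of Lemma~\ref{lem:gauge}, and write
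\[
\tilde P-P=h(S-P)g+(h-I)Pg+P(g-I).
\]
Since $(1-\theta_\psi)(1-\theta_\phi)\ge1-\theta$, we get
\[
\np{\tilde P-P}\le\frac1{1-\theta}\Big(\frac{(\rho+\mu)t}{1-t}+\theta\np P\Big)\le\big(2\rho+2\mu+6d\np P\big)t .
\]
If $t>1/(8d)$, multiply $g$ by a positive constant so small that $\np{\tilde P}\le\rho t$. Then $\np{\tilde P-P}\le\rho t+\np P\le(\rho+8d\np P)t$. This proves (ii) in both cases.

Lemma~\ref{lem:division}, applied to $\tilde P-P$, gives $\tilde M$ and (iii). Finally, apply Lemmas~\ref{lem:border} and~\ref{lem:structure} to $\cL_{\tilde M}$ with zero perturbation, where $a=b=0$ and we take $g=I$, $h=I$. They show that $\cL_{\tilde M}$ has the same elementary divisors and minimal indices as $\tL$. The two pencils are strictly equivalent by Kronecker's theorem \cite[Ch.~XII]{gantmacher}.
\end{proof}

\begin{remark}
For $t>1/(8d)$ the bound (ii) exceeds $\np P$, and the substance of the theorem is then (i). Theorem~\ref{thm:sharp}(iv) shows that the error can be comparable to $\np P$ in this range.
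\end{remark}

\section{Extensions and explicit bases}\label{sec:bases}

\subsection{An extension to strong block minimal bases pencils}

The pencils of \cite{dlpv} have the form
\[
\cL=\begin{bmatrix}M&K_2^T\\K_1&0\end{bmatrix},\qquad P=N_2MN_1^T .
\]
Here $K_1,K_2$ are pencils of sizes $n\epsilon\times n(\epsilon+1)$ and $m\eta\times m(\eta+1)$, of full row rank for all $z\neq0$. The matrices $N_1,N_2$ are dual minimal bases whose row degrees all equal $\epsilon$ and $\eta$, respectively. Define $\rho$ with $K_1,K_2$ in place of $L_\psi,L_\phi$, and define $\np\cdot$ with $N_1,N_2$ in place of $\pi_\psi,\pi_\phi$. Let $\chi$ be the maximum of $\norm{N_i(z)}\norm{N_i(z)^+}$ over $z\in\Sp$ and $i=1,2$.

\begin{theorem}\label{thm:sbmb}
Put $D=\chi(r+1)$. If $\delta\le\rho/(8D)$, then $\cL+\Delta$ is a strong linearization of a polynomial $\tilde P$ of grade $d$, with minimal indices shifted by $\epsilon$ and $\eta$, and
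\[
\np{\tilde P-P}\le2\Big(1+\frac{\mu+4D\np P}{\rho}\Big)\delta .
\]
\end{theorem}

\begin{proof}
Use $W=N_1^T$ and $N_2$ as the nonzero blocks of $U$ and $V$. In Lemmas~\ref{lem:border} and~\ref{lem:structure} only the bounds on $a$ and $b$ change. We have
\[
\db W^+=(W^HW)^{-1/2}B^H,\qquad B=(I-WW^+)(\partial W)(W^HW)^{-1/2}.
\]
Let $p$ be the vector of maximal minors of $W$. It has grade $n\epsilon$ and never vanishes. We claim that $\norm B_F=\beta_p$. To check this at a point, multiply $W$ on the right by a constant matrix so that its columns are orthonormal there, and differentiate their exterior product.

As before, $\norm{x_1^\perp}\le\kappa\norm{Wy}$ for $x=Ry$. Hence $\norm a\le\chi\kappa\beta_p$, and similarly for $b$. The first case in the proof of Theorem~\ref{thm:main}(ii) now applies with $\theta=\pi\chi r\kappa\le3.15\,Dt$.
\end{proof}

\subsection{The monomial basis}

Let $L_k$ be the $k\times(k+1)$ pencil with rows $z_0x_j-z_1x_{j-1}$. The matrix $L_kL_k^H$ is tridiagonal Toeplitz, and therefore
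\begin{equation}\label{eq:mono}
\sigma(z)^2=1-2|z_0z_1|\cos\frac\pi{k+1},\qquad\tau=\sqrt2\sin\frac{\pi}{2k+2}\ge\frac{\sqrt2}{k+1}.
\end{equation}
For this basis the square root in Theorem~\ref{thm:main} can be replaced by a constant.

\begin{theorem}\label{thm:monomial}
If $L_\psi=L_\epsilon$ and $L_\phi=L_\eta$, the conclusions of Theorem~\ref{thm:main} hold for all $m,n$ whenever $\delta\le\rho/8$. In particular they hold if
\[
\norm\Delta_F\le\frac1{4d(\sqrt2+d\norm M_F)} .
\]
\end{theorem}

\begin{proof}
It suffices to verify condition (iii) of Lemma~\ref{lem:gauge} for $a$, since $b$ is treated in the same way. Both $\sigma_\phi$ and $\sigma_\psi$ are smallest where $|z_0|=|z_1|$, and there $\rho_+\ge\sqrt{\mu^2+\tau_\phi^2}$. Hence $\sqrt{1+\mu^2/\tau_\phi^2}\le\tau_\psi/\rho$.

For $x=Ry$, inequality \eqref{eq:lower} gives $\sigma_\psi\norm{x_1^\perp}\le\delta\norm x$. Combining this with \eqref{eq:R} and the bound on $R_0$, we get
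\[
\norm a\le\frac t{1-t}\,\frac{\tau_\psi}{\sigma_\psi}\,\beta_\psi .
\]
Differentiating $L_\psi\pi_\psi=0$ at the origin of a chart gives $\beta_\psi\le\ns{L_\psi}/\sigma_\psi\le\sqrt2/\sigma_\psi$ there. The quantity $(1+|\x|^2)\beta_\psi$ does not depend on the chart. So in the chart $(1,\x)$, with $s=|\x|$ and $\alpha=\pi/(\epsilon+1)$, formula \eqref{eq:mono} yields
\[
\norm a\le w(s):=\frac t{1-t}\,\frac{2\sin(\alpha/2)}{1-2s\cos\alpha+s^2}.
\]
For $t\le1/8$ we have
\[
\int_0^\infty w=\frac t{1-t}\,\frac{\pi-\alpha}{\cos(\alpha/2)}\le\frac\pi7<\frac12 .
\]
The last claim follows from \eqref{eq:rhotau} with $\tau\ge\sqrt2/d$ and $\mu=\norm M_F$.
\end{proof}

\subsection{The Bernstein, Lagrange and Chebyshev bases}

By \eqref{eq:rhotau}, Theorem~\ref{thm:main} gives bounds that are polynomial in $d$ as soon as $\mu$, $\ns{L_\star}$ and $1/\tau_\star$ are. We check this for three of the dual bases in \cite{rvv}, up to row scaling. Two of them are bidiagonal.

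\begin{lemma}\label{lem:bidiag}
Let $B$ be the $k\times(k+1)$ matrix with rows $\alpha_jx_j-\alpha_j'x_{j-1}$, and let $c=\min_j\max(|\alpha_j|,|\alpha_j'|)>0$. Suppose that the ratios $q_j=|\alpha_j'/\alpha_j|\in[0,\infty]$ are nonincreasing. Then $\sigma_{\min}(B)\ge c/k$. If $q_{j+1}\le q_j/2$ for all $j$, then $\sigma_{\min}(B)\ge c/2$.
\end{lemma}

\begin{proof}
Let $i$ be the number of ratios $q_j\ge1$, and delete the column of $x_i$. What remains is $E(I-N)$, where $E$ is diagonal with entries of modulus at least $c$. The matrix $N$ is a direct sum of two nilpotent weighted shifts. Their weights have moduli $1/q_j$ for $j<i$ and $q_j$ for $j>i+1$. So $\norm N\le1$ and $N^k=0$, and $\norm N\le1/2$ in the second case. Now sum the Neumann series.
\end{proof}

\emph{Bernstein.} The family $\binom kj\x^j(1-\x)^{k-j}$ has a dual basis with $\alpha_j=j(z_0-z_1)/k$ and $\alpha'_j=(k-j+1)z_1/k$. Its norm is at most $3$, and $c\ge1/(\sqrt5k)$ on $\Sp$. Hence $\tau\ge1/(\sqrt5k^2)$.

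\emph{Lagrange.} For nodes $\x_0,\dots,\x_k$, put $t_i=\prod_{j\ne i}(\x_i-\x_j)$. The dual basis is $L_k(1,1)\diag\big(t_i(z_1-\x_iz_0)\big)$. Let $\gamma$ be the least chordal distance between two nodes. At any $z\in\Sp$, at most one index has $|z_1-\x_iz_0|<\gamma/2$. With any one column deleted, $L_k(1,1)$ has an inverse with entries $0,\pm1$. Hence $\tau\ge\gamma\min_i|t_i|/(2k)$. After division by $\max_i|t_i|$ the norm is at most $3$ for nodes in the unit disc. Then $1/\tau$ is $O(k^2)$ for roots of unity and $O(k^3)$ for the points $\cos(i\pi/k)$.

\emph{Chebyshev.} The dual basis $L$ has the rows $x_1-\x x_0$ and $x_{j+1}-2\x x_j+x_{j-1}$ for $0<j<k$. Write $2\x=w+w^{-1}$. The same three-term operator $G$, taken for all $|j|<k$, factors as $L_{2k-1}(1,w)L_{2k}(1,w^{-1})$. By \eqref{eq:mono},
\[
\sigma_{\min}(G)\ge\frac{|w|+|w|^{-1}}{k(2k+1)}\ge\frac{\sqrt{2(1+|\x|^2)}}{k(2k+1)} .
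\]
To solve $Lx=f$, extend $f$ evenly and double $f_0$, which at most doubles its norm. The minimum norm solution for $G$ is even, and its restriction solves $Lx=f$. Hence $\tau\ge1/(5k^2)$.

\section{Optimality of the bounds}\label{sec:sharp}

The first two parts of the next theorem concern the radius, and the other three concern the error. In (iii)--(v), $\tilde P$ is \emph{any} $m\times n$ polynomial of grade $d$ of which $\cL_M+\Delta$ is a strong linearization.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}[(i)]
\item For every pair of bases and all $\mu,m,n$, there are $M,\Delta$ with $\ns M\le\mu$ and $\delta=\rho$ such that $\cL_M+\Delta$ is not a strong linearization of any $m\times n$ polynomial.
\item For all $k\ge1$ and $n\ge2$ there is an example with $\epsilon=\eta=k$ and $\delta=\rho/\sqrt{k+1}$ in which $\cL_M+\Delta$ has a right minimal index less than $\epsilon$.
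\item For every pair of bases with $\eta\ge1$, and all $\mu>0$ and $m,n$, there are $M,\Delta$ with $\ns M=\mu$ and $\delta\to0$ such that
\[
\np{\tilde P-P}\ge(1-o(1))\sqrt{1+\mu^2/\rho^2}\;\delta .
\]
\item For every $d\ge2$ there is an example with $\mu=\np P=1$ and $1/3\le\rho\le1$ in which, for each $\delta>0$, some $\Delta$ of norm $\delta$ forces
\[
\np{\tilde P-P}\ge\frac{(1+\delta)^{d-1}-1}{(1+\delta)^{d-1}+1}.
\]
\item For $0<\nu\le1$ there is an example with $d=7$, $\mu=1$, $\ns{L_\star}\le\sqrt2$ and $\nu/4\le\tau_\star\le\nu$ with the following property. For each $\delta>0$, some $\Delta$ of norm $\delta$ forces $\ns{\tilde M-M}\ge\min\{1/2,\,\delta/(10\nu^3)\}$ for every $\tilde M$ representing $\tilde P$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) and (iii) we use the fact that a strong linearization has rank $r+\rank\tilde P(z)$ at every $z\ne0$. We may assume $m=n=1$. Indeed, replacing $M$ by $M\otimes e_1e_1^T$ only adds copies of $L_\psi$ and $L_\phi^T$ as direct summands, and these are left unperturbed.

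Choose $z_*\in\Sp$ with $\rho(z_*)=\rho$. For a constant matrix $E$, the pencil $(z_*^Hz)E$ has norm $\norm E$ and takes the value $E$ at $z_*$. We take $M$ and $\Delta$ of this form.

At $z_*$, let $u_0,v_0$ be the unit vectors along $\pi_\psi,\bar\pi_\phi$. Let $u_1$ be a right singular vector of $L_\psi$ for $\sigma_\psi$, and $v_1$ a left singular vector of $L_\phi^T$ for $\sigma_\phi$. Take $M(z_*)=\sum_{i,j}c_{ij}v_iu_j^H$. Then $|P(z_*)|=|c_{00}|\norm{\pi_\phi}\norm{\pi_\psi}$, and $\cL_M(z_*)$ is unitarily equivalent to the direct sum of an invertible matrix and
\[
A=\begin{bmatrix}c_{00}&c_{01}&0\\c_{10}&c_{11}&\sigma_\phi\\0&\sigma_\psi&0\end{bmatrix}.
\]

(i) Take $c_{11}=\mu$ and all other $c_{ij}=0$. The singular values of $A$ are $0$, $\rho$ and $\rho_+$. A perturbation of norm $\rho$ therefore lowers the rank of $\cL_M(z_*)$ to $r-1$. If $\eta=0$, take $M=0$ and remove the smallest singular value of $L_\psi(z_*)$.

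(iii) Take $c_{00}=-c_{11}=s$ and $c_{01}=c_{10}=\sqrt{\mu^2-s^2}$, and let $s\downarrow0$. Then $|\det A|=s\sigma_\phi\sigma_\psi$. The two largest singular values of $A$ tend to $\sqrt{\mu^2+\sigma_\phi^2}$ and $\sqrt{\mu^2+\sigma_\psi^2}$. So a rank one perturbation of norm $\delta=(1+o(1))s/\omega(z_*)$ makes $A$ singular. This forces $\tilde P(z_*)=0$, and hence $\np{\tilde P-P}\ge s$. Now use \eqref{eq:omega}.

(ii) It suffices to treat $n=2$. Let $\mathcal H_j$ be the space of homogeneous polynomials of degree $j$ in $\xi_0,\xi_1$. Declare the monomials orthogonal, with $\norm{\xi_0^i\xi_1^l}^2=i!\,l!$. Then $D_i=\partial/\partial\xi_i$ is the adjoint of multiplication by $\xi_i$. Let $L_\phi=L_\psi$ be the matrix, in orthonormal bases, of
\[
L(z)=z_0D_1-z_1D_0\colon\mathcal H_k\to\mathcal H_{k-1}.
\]
This is a dual basis of the family $\binom kj^{1/2}\x^j$.

For $z\in\Sp$ the commutation relations give $\norm{L(z)^Hf}^2=\norm{L(z)f}^2+\norm f^2$. Moreover, $L(z)$ annihilates $f_z=(z_0\xi_0+z_1\xi_1)^{k-1}$. So $\sigma_\star\equiv1$, and $\rho=1$ for $M=0$ and $\mu=0$.

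For $f\in\mathcal H_{k-1}$ put $Jf=(\xi_0f,\xi_1f)\in\mathcal H_k\otimes\C^2$. Then $\norm{Jf}^2=(k+1)\norm f^2$, and
\[
(L\otimes I_2)Jf=(\xi_0Lf,\,\xi_1Lf)+(-z_1f,\,z_0f).
\]
Perturb the block $L\otimes I_2$ by the pencil that sends $Jf$ to $(z_1f,-z_0f)$ and vanishes on the orthogonal complement of the range of $J$. Its norm is $1/\sqrt{k+1}$. The perturbed pencil has the null vector $(Jf_z,0)$, of grade $k-1$.

(iv) Take $m=n=1$, $\eta=0$, $\pi_\phi=1$ and $\epsilon=k=d-1$. Let $L_\psi$ have the rows $z_0x_j-2^{k-j}z_1x_{j-1}$. Then $1/3\le\rho\le1$, by Lemma~\ref{lem:bidiag} and by evaluation at $(1,0)$. The family is $c_j\x^j$, with $c_0=1$ and $c_j>0$.

Let $M(z)x=z_0x_0+z_1x_k$, so that $P=1+c_k\x^d$. Replace $z_0$ by $(1+\delta)z_0$ in $L_\psi$. Taking the determinant shows that $\tilde P=\alpha\big((1+\delta)^k+c_k\x^d\big)$ for some constant $\alpha$. Evaluation at $(1,0)$ and $(0,1)$ gives
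\[
\np{\tilde P-P}\ge\max\{|\alpha(1+\delta)^k-1|,\ |\alpha-1|\}\ge\frac{(1+\delta)^k-1}{(1+\delta)^k+1}.
\]

(v) Take $m=n=1$, and let $L=L_\phi=L_\psi$ have the rows
\[
x_1-\nu\x x_0,\qquad x_2-\x x_1,\qquad \nu x_3-\x x_2 .
\]
The family is $p=(1,\nu\x,\nu\x^2,\x^3)^T$. On $\Sp$ the product of the singular values of $L$ is $\nu\norm p\ge\nu/2$, and $\norm L\le\sqrt2$. With evaluation at $(1,0)$, this gives $\nu/4\le\tau_\star\le\nu$.

Let $M(\x)=\diag(1,0,0,1)$, so that $P=1+\x^6$. The vector $w=\nu^{-1}(\x^2,\x,1)^T$ satisfies $w^TLx=x_3-\x^3x_0$. From this one finds that the trailing $3\times3$ block of $\cL_M^{-1}$ is $-ww^T/P$. Put $\delta$ in the central entry of the zero block. The determinant lemma gives $\tilde P=\alpha(1+\x^6-\delta\nu^{-2}\x^2)$.

Now let $N=\tilde M-M$, so that $p^TNp=\tilde P-P$. The coefficients of $1$ and $\x^2$ give $|\alpha-1|\le\ns N$ and $|\alpha|\delta\nu^{-2}\le5\nu\ns N$. The claim follows.
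\end{proof}

By (i), the radius $\rho$ is exact for scalar polynomials in every pair of bases, and Theorem~\ref{thm:monomial} is within a factor $8$ of the truth. By (ii), the divisor $\sqrt{1+\max(\epsilon,\eta)}$ cannot be decreased. Parts (iii) and (iv) show that each term of Theorem~\ref{thm:main}(ii) is attained up to an absolute constant. Part (v) shows that the growth $\tau^{-3}$ in the bound for $\tilde M-M$ does occur.

\begin{remark}
Take monomial bases with $\epsilon=\eta$ and $\mu=1$. The example in (i) has $\norm M_F=1$ and $\norm\Delta_F=\rho\asymp d^{-2}$, so the order $d^{-2}$ is optimal in the Frobenius norm too.

Next, carry out the construction in (iii) at $z_*=(1,1)/\sqrt2$. Then $\norm M_F=\sqrt2$, $\norm\Delta_F=\delta$ and $\omega=1+\tau^{-2}\asymp d^2$. Also $|P(1)-\tilde P(1)|=\sqrt2(\epsilon+1)s$. By the Cauchy--Schwarz inequality, the coefficient vector of $\tilde P-P$ has norm at least $\sqrt{\epsilon+1}\,s\asymp d^{5/2}\delta$. Thus the exponent $5/2$ in the Frobenius norm error bound of \cite{dlpv} is optimal, although the same exponent in its radius is not.
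\end{remark}

\section{Preserving symmetric, even, odd and palindromic structures}\label{sec:structure}

Let $J$ be one of $I_2$, $\diag(1,-1)$ and $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Define $F^\dagger(z)$ to be either $F(Jz)^T$ or $F(J\bar z)^H$. For $\varsigma=\pm1$, the equation $F^\dagger=\varsigma F$ describes the (skew-)symmetric, (skew-)Hermitian, even, odd and (anti-)palindromic polynomials.

Suppose that $m=n$, $\epsilon=\eta$ and $\cL_M^\dagger=\varsigma\cL_M$. Then $L_\phi^T=\varsigma L_\psi^\dagger$, so we can scale $\pi_\phi$ to have $\pi_\phi^T=\pi_\psi^\dagger$. With this scaling $P^\dagger=\varsigma P$. The next result carries the structured backward stability proved in \cite{dpv} for monomials over to every basis.

\begin{theorem}
If also $\Delta^\dagger=\varsigma\Delta$, then Theorems~\ref{thm:main} and~\ref{thm:monomial} hold with $\tilde P^\dagger=\varsigma\tilde P$ and $\tilde M^\dagger=\varsigma\tilde M$, and with the same constants.
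\end{theorem}

\begin{proof}
The operation $\dagger$ is an involution that reverses products and preserves maxima of norms over $\Sp$. It commutes with pseudoinversion and, acting on forms by pullback, with $\db$. We have $V=U^\dagger$. Applying $\dagger$ to the first two identities of \eqref{eq:grushin} gives
\[
R^\dagger\tL=\varsigma S^\dagger U^+,\qquad R^\dagger V^+=I .
\]
These equations determine the last block row of $\mathcal B^{-1}$. Hence $T=R^\dagger$, $S^\dagger=\varsigma S$ and $b=a^\dagger$. We may therefore choose $h=g^\dagger$ in the proof of Theorem~\ref{thm:main}, and $\tilde P=g^\dagger Sg$ has the required structure. Finally, replace $\tilde M$ by $(\tilde M+\varsigma\tilde M^\dagger)/2$. This represents the same polynomial and is no farther from $M$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The strong linearization theorem of \cite{rvv} holds on a whole ball of pencils, for arbitrary bases, with radius and backward error governed by $\rho$. When $\mu$ and the norms of the dual bases are bounded, the construction is backward stable with polynomial growth in the degree exactly when $1/\tau_\phi$ and $1/\tau_\psi$ grow polynomially. The theorem does not address the non-strong linearizations of \cite{rvv}, for which $\rho=0$.

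Two questions remain open. For a fixed pair of bases and matrix coefficients, we have located the optimal radius only between $\rho/\sqrt{1+\max(\epsilon,\eta)}$ and $\rho$. The lower end is attained in Theorem~\ref{thm:sharp}(ii), and the upper end up to a constant by the monomials. We also do not know whether the dependence on $\chi$ and on the matrix sizes in Theorem~\ref{thm:sbmb} is optimal.

\begin{thebibliography}{99}

\bibitem{ab} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem{dlpv} F. M. Dopico, P. W. Lawrence, J. P\'erez and P. Van Dooren, \emph{Block Kronecker linearizations of matrix polynomials and their backward errors}, Numer. Math. 140 (2018), 373--426.

\bibitem{dpv} F. M. Dopico, J. P\'erez and P. Van Dooren, \emph{Structured backward error analysis of linearized structured polynomial eigenvalue problems}, Math. Comp. 88 (2019), 1189--1228.

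\bibitem{eising} R. Eising, \emph{Between controllable and uncontrollable}, Systems Control Lett. 4 (1984), 263--264.

\bibitem{gantmacher} F. R. Gantmacher, \emph{The Theory of Matrices}, Chelsea, New York, 1959.

\bibitem{groth} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. 79 (1957), 121--138.

\bibitem{hager} M. Hager, \emph{Instabilit\'e spectrale semiclassique pour des op\'erateurs non-autoadjoints I: un mod\`ele}, Ann. Fac. Sci. Toulouse Math. 15 (2006), 243--280.

\bibitem{hormander} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.

\bibitem{lvv} P. W. Lawrence, M. Van Barel and P. Van Dooren, \emph{Backward error analysis of polynomial eigenvalue problems solved by linearization}, SIAM J. Matrix Anal. Appl. 37 (2016), 123--144.

\bibitem{mh} C. Martin and R. Hermann, \emph{Applications of algebraic geometry to systems theory: the McMillan degree and Kronecker indices of transfer functions as topological and holomorphic system invariants}, SIAM J. Control Optim. 16 (1978), 743--755.

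\bibitem{nn} Y. Nakatsukasa and V. Noferini, \emph{On the stability of computing polynomial roots via confederate linearizations}, Math. Comp. 85 (2016), 2391--2425.

\bibitem{nrv} V. Noferini, L. Robol and R. Vandebril, \emph{Structured backward errors in linearizations}, arXiv:1912.04157.

\bibitem{perez} J. P\'erez, \emph{Scaled companion linearizations for coefficientwise backward stability}, arXiv:2610.20285.

\bibitem{rvv} L. Robol, R. Vandebril and P. Van Dooren, \emph{A framework for structured linearizations of matrix polynomials in various bases}, SIAM J. Matrix Anal. Appl. 38 (2017), 188--216. Numbering refers to the arXiv version of March 2016.

\bibitem{sz} J. Sj\"ostrand and M. Zworski, \emph{Elementary linear algebra for advanced spectral problems}, Ann. Inst. Fourier 57 (2007), 2095--2141.

\bibitem{spijker} M. N. Spijker, \emph{On a conjecture by LeVeque and Trefethen related to the Kreiss matrix theorem}, BIT 31 (1991), 551--555.

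\bibitem{vdd} P. Van Dooren and F. M. Dopico, \emph{Robustness and perturbations of minimal bases}, Linear Algebra Appl. 542 (2018), 246--281.

\bibitem{wt} E. Wegert and L. N. Trefethen, \emph{From the Buffon needle problem to the Kreiss matrix theorem}, Amer. Math. Monthly 101 (1994), 132--139.

\end{thebibliography}

\end{document}
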